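\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\flag}{F\ell}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\TE}{T\mkern-2mu E}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title[Smooth intersections in GKM varieties]{A short proof of a smoothness criterion for intersections in GKM varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{GKM varieties, Bia{\l}ynicki-Birula decompositions, Schubert varieties, Hessenberg varieties}

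\subjclass[2020]{Primary 14M15; Secondary 14L30}

\begin{abstract}
The fixed points and invariant curves of a torus-stable subvariety of a smooth GKM variety form a graph. Hong, Lee, and Park considered the intersection of the closure of a Bia{\l}ynicki-Birula cell with a smooth torus-stable subvariety. Assuming connectedness and a condition on tangent spaces, they characterized its smoothness by the regularity of this graph. In this paper, we give a shorter proof of their theorem by applying Borel's fixed point theorem to the singular points lying on a single irreducible component. This removes their induction along paths in the graph, together with the lower bound for the number of invariant curves on which that induction rests. We also deduce their criteria for regular semisimple Hessenberg varieties in type~$A$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%% section 1
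\section{Introduction}\label{sec:Intro}
The flag variety $\flag(\C^n)$ is paved by the (opposite) Schubert cells $\Omega_w^\circ$, one for each permutation $w\in\Sn$, and their closures $\Omega_w$ are the \emph{Schubert varieties}. These may be singular, and their smoothness can be read from a graph: $\Omega_w$ is smooth exactly when its torus-fixed points and invariant curves form a regular graph (see~\cite{LS84,Carrell94}).

Hong, Lee, and Park~\cite{HLP} extended this criterion to the intersection of $\Omega_w$ with a \emph{regular semisimple Hessenberg variety}
\[
\Hess(s,h)=\{V_\bullet\in\flag(\C^n)\mid sV_i\subseteq V_{h(i)}\text{ for all }i\}.
\]
Here $s$ is a diagonal matrix with distinct eigenvalues, and $h$ is a nondecreasing map from $\{1,\dots,n\}$ to itself with $h(i)\geq i$. One component of this intersection is the \emph{Hessenberg Schubert variety} $\Omega_{w,h}=\overline{\Omega_w^\circ\cap\Hess(s,h)}$, whose singularities motivated their work.

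\medskip
Our aim is to simplify the proof of their main theorem, which is stated for any smooth GKM variety $X$ with torus $T$. Given a $T$-stable subvariety $V$ of $X$, we write $\Gamma(V)$ for the graph of its fixed points and $T$-curves. For $v\in V^T$, the $T$-curves of $V$ through $v$ form a set $E(V,v)$, and their tangent spaces span a subspace $\TE(V,v)$ of $T_vV$, in the notation of~\cite{CK}.

\begin{theorem}[{\cite[Theorem~1.1]{HLP}}]\label{thm:main}
Let $\Omega_w^\circ$ be a Bia{\l}ynicki-Birula cell of a smooth GKM variety $X$ for a generic one-parameter subgroup of $T$, and let $\Omega_w$ be its closure. Let $Y$ be a smooth $T$-stable subvariety of $X$ that meets $\Omega_w^\circ$, and put
\[
Z=\Omega_w\cap Y,\qquad d=\dim(\Omega_w^\circ\cap Y).
\]
Assume that $\Gamma(Z)$ is connected and that $T_v\Omega_w=\TE(\Omega_w,v)$ for all $v\in Z^T$. Then the following are equivalent.
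\begin{enumerate}
\item $\Gamma(Z)$ is $d$-regular.
\item $Z$ is smooth.
\end{enumerate}
When they hold, $Z=\overline{\Omega_w^\circ\cap Y}$.
\end{theorem}

The hypothesis on tangent spaces implies that $\dim T_vZ$ is the degree of the vertex $v$. The difficulty in (1)$\implies$(2) is that $Z$ can have components of different dimensions. A fixed point with a $d$-dimensional tangent space is singular if it lies only on components of dimension less than~$d$.

The proof in~\cite{HLP}, which is the only earlier one we know, first excludes such points by showing that every vertex lies on $\overline{\Omega_w^\circ\cap Y}$; see~\cite[Proposition~3.4]{HLP}. This is done by induction along paths in $\Gamma(Z)$. The induction starts from Bia{\l}ynicki-Birula's theorem that $\Omega_w^\circ\cap Y$ is an affine space, and each step uses the Carrell--Peterson inequality $|E(V,v)|\geq\dim V$ for a possibly singular irreducible variety $V$~\cite{Carrell94}. Borel's fixed point theorem is then applied to the singular locus $\Sing Z$.

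We do not need to know which components the vertices lie on. We take a component $W$ of largest dimension and apply Borel's theorem to
\[
W\cap\Sing Z.
\]
This set has no fixed point, so it is empty. It contains every point at which $W$ meets another component, so connectedness gives $Z=W$. Thus smoothness and irreducibility are obtained in one step, without the induction, the Carrell--Peterson inequality, or the structure theorem for the cells. All we use about $\Omega_w^\circ$ is that it is locally closed and $T$-stable.

The idea comes from the theory of Hilbert schemes. Fogarty~\cite{Fogarty} proved that the Hilbert scheme of points on a smooth surface is smooth and irreducible by combining its connectedness with a bound on tangent spaces by the dimension of one component. Testing smoothness at fixed points is also standard in that subject (see~\cite{Ramkumar} for a recent instance). The computation of $T_vZ$ is the one in~\cite{HLP}, and we reprove it as Lemma~\ref{lem:degree}. Our contribution is the observation that Fogarty's argument makes this computation sufficient.

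\medskip
For the flag variety, we recover~\cite[Theorem~1.2]{HLP} together with the palindromicity criterion of~\cite[Theorem~4.7]{HLP}.

\begin{theorem}\label{thm:Hess}
If $Z=\Omega_w\cap\Hess(s,h)$ is connected, then the following are equivalent.
\begin{enumerate}
\item $\Gamma(Z)$ is regular.
\item $Z$ is smooth.
\item $Z$ is irreducible and has a palindromic Poincar\'e polynomial.
\end{enumerate}
When they hold, $\Omega_{w,h}$ equals $Z$ and is therefore smooth.
\end{theorem}

\medskip
Section~\ref{sec:Prelim} fixes notation and collects standard facts on torus actions. Theorem~\ref{thm:main} is proved in Section~\ref{sec:Smooth}, and Theorem~\ref{thm:Hess} in Section~\ref{sec:Hess}. Section~\ref{sec:questions} raises a question about the hypothesis on tangent spaces.

%%% section 2
\section{GKM varieties and their graphs}\label{sec:Prelim}
This section contains only well-known material. Varieties are complex and reduced, but they may be reducible or disconnected. Subvarieties are closed unless we say otherwise.

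\subsection{Torus actions}
Let $T$ be an algebraic torus. Since $T$ is connected, it preserves each irreducible component and each connected component of a variety on which it acts. We use three textbook facts.
\begin{enumerate}
\item[(F1)] For a point $z$ of a variety $Z$, let $\dim_zZ$ be the largest dimension of an irreducible component through $z$. Then $\dim T_zZ\geq\dim_zZ$, with equality if and only if $Z$ is smooth at~$z$. The singular locus $\Sing Z$ is closed, and it contains every point lying on two irreducible components.
\item[(F2)] A nonempty projective variety with a $T$-action has a fixed point (Borel's fixed point theorem~\cite[Theorem~10.4]{Borel}).
\item[(F3)] If a closed subgroup $S\subseteq T$ acts on a smooth variety $M$, then $M^S$ is smooth and $T_x(M^S)=(T_xM)^S$ for all $x\in M^S$ (see~\cite{Iversen} or~\cite[Proposition~A.8.10]{CGP}).
\end{enumerate}

\subsection{GKM varieties}
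From now on, $X$ is a smooth projective variety on which $T$ acts with finitely many orbits of dimension at most one. Every smooth \emph{GKM variety}~\cite{GKM} is of this kind; the remaining condition in its definition, equivariant formality, plays no role here. A one-parameter subgroup $\lambda$ of $T$ is \emph{generic} if its fixed point set is $X^T$. The \emph{Bia{\l}ynicki-Birula cell} of $w\in X^T$ is then the locally closed $T$-stable set
\[
\Omega_w^\circ=\Bigl\{x\in X\Bigm|\lim_{t\to\infty}\lambda(t)x=w\Bigr\};
\]
see~\cite{BB}.

A \emph{$T$-curve} of a locally closed $T$-stable subvariety $M\subseteq X$ is an irreducible $T$-stable curve that is closed in $M$. As $X^T$ is finite, these are the closures in $M$ of the one-dimensional orbits. The next lemma is also used in~\cite{HLP} as a known fact, and we include a proof for completeness.

\begin{lemma}\label{lem:lines}
Let $M\subseteq X$ be smooth, locally closed, and $T$-stable, and let $v\in M^T$. Then every $C\in E(M,v)$ is smooth, and
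\[
T_vM=\bigoplus_{C\in E(M,v)}T_vC.
\]
\end{lemma}
\begin{proof}
For a closed subgroup $S\subseteq T$ of codimension at most one, let $M_S$ be the connected component of $M^S$ containing $v$. The $T$-orbits in $M_S$ have dimension at most one, so there are finitely many of them. By (F3), $M_S$ is therefore a point or a smooth $T$-curve, with tangent space $(T_vM)^S$ at $v$.

For a weight $\chi$ of $T_vM$, put $C_\chi=M_{\ker\chi}$. Then $T_vC_\chi$ contains the $\chi$-weight space of $T_vM$. Hence $C_\chi$ is a smooth $T$-curve whose tangent line is this weight space. In particular, distinct weights give distinct curves.

It remains to see that every $C\in E(M,v)$ arises in this way. The kernel $S$ of the action on $C$ has codimension one, so $C=M_S$. The weight $\chi$ of the line $T_vC$ is trivial on $S$. Thus $C_\chi\subseteq M_S=C$, and so $C=C_\chi$.
\end{proof}

In particular, each $T$-curve of $X$ is a projective line with two fixed points.

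\begin{definition}
For a $T$-stable subvariety $V\subseteq X$, the graph $\Gamma(V)$ has vertex set $V^T$, and each $T$-curve of $V$ is an edge joining its two fixed points.\footnote{There are no multiple edges. Indeed, embed $X$ equivariantly in the projective space of a $T$-module~\cite{Sumihiro}. If $C$ joins $u$ and $v$, then the weights of the lines $u$ and $v$ differ by a nontrivial character, and the identity component $S$ of its kernel fixes $C$ pointwise. So $C$ is the component of $X^S$ through $v$, which depends only on $u$ and $v$.} The degree of a vertex $v$ is $\deg_V(v)=|E(V,v)|$.
\end{definition}

%%% section 3
\section{Smoothness}\label{sec:Smooth}
In this section, we prove Theorem~\ref{thm:main}. Let $Y\subseteq X$ be a smooth $T$-stable subvariety, put $Z=\Omega_w\cap Y$, and assume that $T_v\Omega_w=\TE(\Omega_w,v)$ for all $v\in Z^T$.

\begin{lemma}\label{lem:degree}
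For every $v\in Z^T$, we have $\dim T_vZ=\deg_Z(v)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lines}, $T_vX$ is the direct sum of the lines $T_vC$ for $C\in E(X,v)$, and $T_vY$ is the sum of those with $C\subseteq Y$. By assumption, $T_v\Omega_w$ is the sum of those with $C\subseteq\Omega_w$. So $T_v\Omega_w\cap T_vY$ is the sum of the $\deg_Z(v)$ lines with $C\subseteq Z$. The space $T_vZ$ lies in this intersection and contains these lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every connected component of $Z$ contains a vertex by (F2), and adjacent vertices lie in the same connected component. As $\Gamma(Z)$ is connected, so is $Z$.

Assume (1), and let $W$ be an irreducible component of $Z$ of largest dimension. Then $\dim W\geq d$, because $Z$ contains $\Omega_w^\circ\cap Y$. For $v\in W^T$, Lemma~\ref{lem:degree} gives
\[
\dim T_vZ=d\leq\dim W=\dim_vZ,
\]
so $Z$ is smooth at $v$. Thus the closed $T$-stable set $W\cap\Sing Z$ has no fixed point, and it is empty by (F2). By (F1), $W$ meets no other irreducible component of $Z$. Since $Z$ is connected, we get $Z=W$, and hence $\Sing Z=\emptyset$. This proves (2).

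Assume (2). Being smooth and connected, $Z$ is irreducible. The cell $\Omega_w^\circ$ is open in its closure, so $\Omega_w^\circ\cap Y$ is a nonempty open subset of $Z$. Therefore $Z=\overline{\Omega_w^\circ\cap Y}$ and $\dim Z=d$. By Lemma~\ref{lem:degree}, every vertex has degree $d$. This proves (1) and the last assertion.
\end{proof}

The local statements of~\cite{HLP} also follow from Lemma~\ref{lem:degree}, with no connectedness assumption.

\begin{corollary}\label{cor:local}
Let $W$ be any irreducible component of $Z$, and let $v\in W^T$. Then $Z$ is smooth at $v$ if and only if $\deg_Z(v)=\dim W$. In that case, every $T$-curve of $Z$ through $v$ lies in $W$.
\end{corollary}
\begin{proof}
We have $\dim W\leq\dim_vZ\leq\dim T_vZ=\deg_Z(v)$. If the two ends agree, then $Z$ is smooth at $v$. Conversely, if $Z$ is smooth at $v$, then $W$ is the only component through $v$. So both inequalities are equalities, and $W$ contains every irreducible curve of $Z$ through $v$.
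\end{proof}

Thus a path that starts in $W$ and has all its vertices of degree $\dim W$ stays in $W$, and $Z$ is smooth at these vertices. For $W=\overline{\Omega_w^\circ\cap Y}$, this is~\cite[Corollary~3.5]{HLP}.

\begin{remark}\label{rmk:scheme}
The proofs above apply unchanged when $Z$ is the scheme-theoretic intersection, since its tangent space at $v$ is $T_v\Omega_w\cap T_vY$ and (F1) holds for schemes of finite type over $\C$. Hence Theorem~\ref{thm:main} is true for either scheme structure on $Z$, and condition (1) forces the scheme-theoretic intersection to be reduced. Moreover, the proof of (1)$\implies$(2) needs only that the vertices on one component of largest dimension have degree at most $\dim Z$.
\end{remark}

%%% section 4
\section{Hessenberg varieties in type \texorpdfstring{$A$}{A}}\label{sec:Hess}
In this section, we take $X=\flag(\C^n)=\GL_n(\C)/B$ with the diagonal torus $T$, and we prove Theorem~\ref{thm:Hess}. Here $B$ and $B^-$ are the upper and lower triangular subgroups. The fixed points are indexed by $\Sn$, and the Schubert cells $\Omega_v^\circ=B^-vB/B$ are the Bia{\l}ynicki-Birula cells of a suitable one-parameter subgroup. We use two classical results.
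\begin{itemize}
\item $T_v\Omega_w=\TE(\Omega_w,v)$ for all $v\in\Omega_w^T$ (Lakshmibai and Seshadri~\cite[Theorem~1]{LS84}).
\item $\Hess(s,h)$ is smooth and $T$-stable, and for each $v\in\Sn$ the set $\Omega_{v,h}^\circ=\Omega_v^\circ\cap\Hess(s,h)$ is an affine space containing $v$ (De Mari, Procesi, and Shayman~\cite{DPS}).
\end{itemize}
Put $d_v=\dim\Omega_{v,h}^\circ$. The variety $Z=\Omega_w\cap\Hess(s,h)$ is paved by the cells $\Omega_{v,h}^\circ$ with $v\geq w$ in the Bruhat order, so its Poincar\'e polynomial is $P(q)=\sum_{v\geq w}q^{d_v}$, with $q$ in degree two.

\begin{proof}[Proof of Theorem~\ref{thm:Hess}]
The cell $\Omega_{w,h}^\circ$ is a smooth open neighborhood of $w$ in $Z$, so $\deg_Z(w)=d_w$ by Lemma~\ref{lem:degree}. Hence $\Gamma(Z)$ is regular if and only if it is $d_w$-regular. The proof of Theorem~\ref{thm:main} used the connectedness of $\Gamma(Z)$ only to obtain that of $Z$. It therefore shows that (1) and (2) are equivalent and that they imply $Z=\Omega_{w,h}$. By Poincar\'e duality, they imply (3).

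Assume (3). Each one-dimensional orbit in $Z$ lies in exactly one cell $\Omega_{v,h}^\circ$, and then it has $v$ in its closure. By Lemma~\ref{lem:lines}, that cell contains exactly $d_v$ such orbits. So $\Gamma(Z)$ has $P(1)$ vertices and $P'(1)$ edges. Since $Z$ is irreducible, it has dimension $d_w$, and palindromicity reads $P(q)=q^{d_w}P(q^{-1})$. It follows that $2P'(1)=d_wP(1)$, that is, the average degree of a vertex is~$d_w$. But Lemma~\ref{lem:degree} and (F1) give
\begin{equation}\label{eq:lower}
\deg_Z(v)=\dim T_vZ\geq\dim_vZ=d_w
\end{equation}
for every vertex $v$. Hence all degrees equal $d_w$, which proves (1).
\end{proof}

\begin{remark}
The averaging argument is the one in~\cite[Theorem~4.7]{HLP}, and for Schubert varieties it goes back to~\cite{Carrell94}. In~\cite{HLP}, the permutation $w$ is taken to be $h$-admissible, which makes $Z$ connected, and the lower bound in~\eqref{eq:lower} is derived from an injection between sets of edges constructed in~\cite{CHP}. That injection is not needed here. The pattern avoidance criterion in~\cite[Theorem~1.3]{HLP} is a separate combinatorial theorem of Cho, Huh, and Park~\cite{CHP}, which we do not reprove.
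\end{remark}

%%% section 5
\section{Further questions}\label{sec:questions}
The hypothesis $T_v\Omega_w=\TE(\Omega_w,v)$ enters only through Lemma~\ref{lem:degree}. A familiar example shows that it cannot be dropped in general.

\begin{example}
Let $X=Y$ be the quadric $x_1x_5+x_2x_4+x_3^2=0$ in $\mathbb{P}^4$, on which $(a,b)\in(\C^\ast)^2$ acts by $\operatorname{diag}(a,b,1,b^{-1},a^{-1})$. The Schubert divisor $x_5=0$ is a cone over a conic. Its $T$-curves are two rulings and the conic $x_1=0$, so its graph is a triangle, which is connected and $2$-regular. Nevertheless, this surface is singular at its apex, where the tangent space has dimension three.
\end{example}

This example is of type $B_2$. For a simply laced group $G$, a Schubert variety in $G/B$ with a regular graph is smooth, by~\cite{Carrell94} and a theorem of Peterson (see~\cite{CK}). This is the case $Y=X$ of the following question, which our argument does not address.

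\begin{question}
Let $X=G/B$ with $G$ simply laced, and let $T$ be a maximal torus of $G$. Does Theorem~\ref{thm:main} hold without the hypothesis on $T_v\Omega_w$?
\end{question}

\end{document}
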